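\documentclass[final,reqno]{siamltex}
\usepackage{amsmath,amssymb,amsfonts,bm,cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\title{\bf A short proof of uniqueness for discontinuous viscosity coefficients in the inverse Stokes problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jia, Wu, Wu and Yang proved that the Cauchy data of the Stokes equations in a bounded domain of $\R^3$ determine a viscosity which is constant outside an unknown inclusion, jumps across its boundary, and is of class $C^8$ inside it. We give a short, self-contained proof. The inclusion is found from an energy estimate for one explicit singular field. Inside the inclusion, complex Fourier frequencies yield a weighted inequality between the Laplacian and the gradient of $\log(\mu_2/\mu_1)$, which forces this function to vanish. We use no Green's functions, layer potentials or transport equations, and we do not assume the uniqueness theorem for smooth viscosities.
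\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{Uniqueness for discontinuous viscosity coefficients}{Uniqueness for discontinuous viscosity coefficients}

\section{Introduction}
\setcounter{equation}{0}
The viscosity inside a fluid is seldom accessible to direct measurement, and one would like to infer it from velocities and forces on the boundary. We consider this question for a slow incompressible flow containing an inclusion. Let $\Omega\subset\R^3$ be a bounded domain of class $C^2$ with outward unit normal $\bm n$. The velocity $\bm u$ and the pressure $p$ satisfy
\begin{equation}\label{stokes}
\begin{cases}
-\dive(\mu\cD(\bm u))+\nabla p=0&\quad\text{in }\Omega,\\
\dive\bm u=0&\quad\text{in }\Omega,\\
\bm u=\bm f&\quad\text{on }\pa\Omega,
\end{cases}
\end{equation}
where $\cD(\bm u)=\frac12(\nabla\bm u+(\nabla\bm u)^\top)$ and $\bm f$ lies in
\[
\bm H_0^{1/2}(\pa\Omega):=\Big\{\bm f\in H^{1/2}(\pa\Omega)^3:\ \int_{\pa\Omega}\bm f\cdot\bm n\dd s=0\Big\}.
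\]
This problem has a weak solution, unique up to a constant in $p$ (see \cite{GR}). The Dirichlet-to-Neumann map and the Cauchy data set are
\[
\Lambda_\mu\bm f:=(\mu\cD(\bm u)-p\mathbf I_3)\bm n,\qquad
\mathcal C_\mu:=\{(\bm f,\Lambda_\mu\bm f):\ \bm f\in\bm H_0^{1/2}(\pa\Omega)\}.
\]
We shall pair $\Lambda_\mu\bm f$ only with fields of zero flux, so the normalization of $p$ plays no role.

Let $\cD_{ad}$ be the class of open sets $D\subset\subset\Omega$ of class $C^2$ for which $\Omega\setminus\ov D$ is connected. We compare two viscosities
\begin{equation}\label{mu}
\mu_i=\mu_{0,i}\,\chi_{\Omega\setminus\ov{D_i}}+a_i\,\chi_{\ov{D_i}},\qquad D_i\in\cD_{ad},\quad i=1,2,
\end{equation}
subject to the conditions

i) $\mu_{0,i}>0$ is constant;

ii) $a_i$ is Lipschitz continuous and positive on $\ov{D_i}$;

iii) $a_i\neq\mu_{0,i}$ at every point of $\pa D_i$.

\noindent The constants $\mu_{0,i}$ are unknown, and neither $D_i$ nor $\pa\Omega$ has to be connected. Our aim is a simple proof of the following theorem of Jia, Wu, Wu and Yang \cite[Theorem 1.1]{JWWY}.

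\medskip
\begin{theorem}\label{main}
Let $\mu_1,\mu_2$ be as above, with $a_i\in C^8(\ov{D_i})$. Then $\mathcal C_{\mu_1}=\mathcal C_{\mu_2}$ implies $\mu_1=\mu_2$ in $\Omega$.
\end{theorem}

\medskip
\begin{remark}{\em
Of the regularity assumptions, our proof uses only that $\Omega$ and $D_i$ have Lipschitz boundaries and that $a_i\in W^{7,\infty}(D_i)$.}
\end{remark}

\medskip
Problems of this kind originate with Calder\'on \cite{Cal}. For the conductivity equation in three dimensions, Sylvester and Uhlmann \cite{SU} treated smooth coefficients and Isakov \cite{Isa} treated inclusions. Heck, Li and Wang \cite{HLW} proved uniqueness for $C^8$ viscosities that agree to first order on the boundary. They used exponentially growing solutions whose amplitudes solve a matrix $\ov\pa$-equation, as in the work of Eskin and Ralston \cite{ER} on elasticity. We refer to \cite{LW} for the Navier--Stokes equations and to \cite{IY,LUW} for planar flows. The related problem for smooth Lam\'e parameters is solved in the recent preprints \cite{DD,OAI}, by means of matrix transport equations and their holomorphic dependence on a complex direction.

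The proof of Theorem \ref{main} in \cite{JWWY} has two stages. First, layer potentials give the singular part of the Dirichlet Green's function and the well-posedness of a coupled Stokes--Brinkman system. These determine the background constant, the inclusion, and the values of $a$ and $\nabla a$ on its boundary. Second, the smooth uniqueness theorem of \cite{HLW,LW} is quoted to determine $a$ in the interior.

We replace both stages. The first is reduced to two short consequences of the Lax--Milgram theorem, and the boundary values of $\nabla a$ are not needed. For the second, let $h=\frac12\log(\mu_2/\mu_1)$. We test the data with one pair of exponentially growing solutions for each \emph{complex} frequency and obtain
\begin{equation}\label{key}
\|e^{\sigma\cdot x}\Delta h\|_{L^2(\R^3)}\le C\|e^{\sigma\cdot x}\nabla h\|_{L^2(\R^3)}\qquad\text{for all }\sigma\in\R^3,
\end{equation}
with $C$ independent of $\sigma$. The unknown parts of the amplitudes contribute only to the right-hand side. It is therefore enough to bound them, and no transport equation has to be solved. A single elementary estimate, Lemma \ref{carleman}, both produces the solutions and shows that \eqref{key} forces $h=0$.

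Several ingredients come from earlier work. The use of Runge approximation and singular solutions follows Kohn and Vogelius \cite{KV}, Isakov \cite{Isa} and Alessandrini \cite{Ale}. The order of our first three claims is that of \cite{JWWY}, which also contains a density argument by duality. The four-component substitution in Lemma \ref{cgo} is a variant of those in \cite{AITY,ER,HLW}. Lemma \ref{carleman} is a version of the Gaussian-weight inequality of Tr\`eves \cite{Tre}, proved by the division argument of Malgrange \cite{Mal}. The construction of solutions by duality from an estimate with a convex weight is as in \cite{DKSU,KSU}. To our knowledge, the route through \eqref{key} is new. Everything we need is proved below, apart from textbook facts.

Section 2 fixes the notation and turns the hypothesis into an orthogonality relation. Section 3 contains the lemmas, and Theorem \ref{main} is proved in Section 4.

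\section{Preliminaries}
\setcounter{equation}{0}
\subsection{Notations}
Functions may be complex-valued. The products $\bm u\cdot\bm v=\sum_k u_kv_k$, $A:B=\sum_{k,l}A_{kl}B_{kl}$ and $\bm u\otimes\bm v=(u_kv_l)$ are bilinear. We write $\bm e_1,\bm e_2,\bm e_3$ for the standard basis and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Norms of scalar, vector and matrix functions are denoted alike. For $\rho\in\C^3$ put
\[
\pa_\rho:=\rho\cdot\nabla,\qquad\nabla_\rho:=\nabla+\rho,\qquad\Delta_\rho:=\nabla_\rho\cdot\nabla_\rho .
\]
A compactly supported distribution $v$ has the entire Fourier--Laplace transform $\wh v(\zeta):=\langle v,e^{\zeta\cdot x}\rangle$, $\zeta\in\C^3$. For $\sigma\in\R^3$ and integers $k\ge0$,
\begin{equation}\label{planch}
\|e^{\sigma\cdot x}v\|_{H^{-k}(\R^3)}^2=(2\pi)^{-3}\int\langle\xi\rangle^{-2k}|\wh v(\sigma+\ii\xi)|^2\dd\xi,
\end{equation}
where both sides may be infinite. Integrals and norms with no indicated domain are taken over $\R^3$.

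We recall that multiplication by a $W^{k,\infty}$ function is bounded on $H^{\pm k}(\R^3)$, and that $H^2(B)$ and $H^3(B)$ are algebras when $B\subset\R^3$ is a ball. We also use Stein's extension theorem \cite[Chapter VI, Theorem 5]{Ste}: if $O$ is a bounded open set with Lipschitz boundary, there is a bounded extension operator $W^{k,r}(O)\to W^{k,r}(\R^3)$ for $1\le r\le\infty$.

\subsection{Solutions on compact sets}
Extend $\mu_i$ to $\R^3$ by the constant $\mu_{0,i}$. For a compact set $K\subset\R^3$, with no regularity assumed, define
\begin{align*}
\bm V&:=\{\bm u\in H^1(\R^3)^3:\ \dive\bm u=0\},\qquad
\bm V(K):=\{\bm u\in\bm V:\ \operatorname{supp}\bm u\subset K\},\\
\bm S_i(K)&:=\Big\{\bm u\in\bm V:\ \int\mu_i\cD(\bm u):\cD(\bm\psi)\dx=0\ \text{ for all }\bm\psi\in\bm V(K)\Big\}.
\end{align*}
On $\bm V$ we have $2\|\cD(\bm u)\|_{L^2}^2=\|\nabla\bm u\|_{L^2}^2$. By the Poincar\'e inequality and the Lax--Milgram theorem, for each $F\in L^2(K)^{3\times3}$ there is $\bm w\in\bm V(K)$ such that
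\begin{equation}\label{LM}
\int\mu_i\cD(\bm w):\cD(\bm\psi)\dx=\int_KF:\cD(\bm\psi)\dx\qquad\text{for all }\bm\psi\in\bm V(K),
\end{equation}
and $\|\cD(\bm w)\|_{L^2}\le C\|F\|_{L^2(K)}$. Taking $F=\mu_i\cD(\bm u)$ with $\bm u\in\bm V$ shows that
\begin{equation}\label{sum}
\bm V=\bm V(K)+\bm S_i(K).
\end{equation}
The measurements will enter only through the orthogonality relation
\begin{equation}\label{orth}
\int_K(\mu_1-\mu_2)\cD(\bm u_1):\cD(\bm u_2)\dx=0\quad\text{for all }\bm u_1\in\bm S_1(K),\ \bm u_2\in\bm S_2(K).
\end{equation}

\begin{lemma}\label{start}
If $\mathcal C_{\mu_1}=\mathcal C_{\mu_2}$, then \eqref{orth} holds for $K=\ov\Omega$.
\end{lemma}

\begin{proof}
A field $\bm u_i\in\bm S_i(\ov\Omega)$ restricts to the weak solution of \eqref{stokes} with viscosity $\mu_i$ and boundary value $\bm f_i=\bm u_i|_{\pa\Omega}\in\bm H_0^{1/2}(\pa\Omega)$. Green's formula gives $\langle\Lambda_{\mu_i}\bm f_i,\bm v\rangle=\int_\Omega\mu_i\cD(\bm u_i):\cD(\bm v)\dx$ for every solenoidal $\bm v\in H^1(\Omega)^3$. The same formula shows that $\Lambda_{\mu_i}$ is symmetric. Hence the integral in \eqref{orth} equals $\langle\Lambda_{\mu_1}\bm f_1,\bm f_2\rangle-\langle\Lambda_{\mu_2}\bm f_2,\bm f_1\rangle=0$.
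\end{proof}

\section{Some key lemmas}
\setcounter{equation}{0}
The first two lemmas serve to locate the inclusion, and the other three to determine the viscosity inside it. The value of $C$ may change from line to line.

\subsection{Consequences of the orthogonality relation}
Let $E:=\ov{D_1}\cup\ov{D_2}$, and let $\cU$ be the unbounded component of $\R^3\setminus E$.

\medskip
\begin{lemma}\label{runge}
If $\mu_{0,1}=\mu_{0,2}$ and \eqref{orth} holds for $\ov\Omega$, then \eqref{orth} holds for $K=\R^3\setminus\cU$.
\end{lemma}

\begin{proof}
Let $F\in L^2(\R^3)^{3\times3}$ vanish outside $E$, and suppose that $\int F:\cD(\bm u)\dx=0$ for all $\bm u\in\bm S_i(\ov\Omega)$. We show that the same is true for all $\bm u\in\bm S_i(K)$.

Let $\bm w\in\bm V(\ov\Omega)$ solve \eqref{LM} on $\ov\Omega$. Both sides of \eqref{LM} vanish for $\bm\psi\in\bm S_i(\ov\Omega)$, so by \eqref{sum} the equation holds for every $\bm\psi\in\bm V$. In $\cU$ we have $F=0$ and $\mu_i$ is constant. Taking $\bm\psi=\curl\curl\bm\phi$ with $\bm\phi\in C_c^\infty(\cU)^3$ therefore gives $\Delta^2\bm w=0$ in $\cU$. Thus $\bm w$ is real analytic in the connected set $\cU$, and it vanishes near infinity. It follows that $\bm w\in\bm V(K)$. For $\bm u\in\bm S_i(K)$ we conclude that
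\[
\int F:\cD(\bm u)\dx=\int\mu_i\cD(\bm w):\cD(\bm u)\dx=0 .
\]

Now $\mu_1-\mu_2$ vanishes outside $E\subset K\cap\ov\Omega$. Apply the statement just proved first with $i=1$ and $F=(\mu_1-\mu_2)\cD(\bm u_2)$, $\bm u_2\in\bm S_2(\ov\Omega)$, and then with $i=2$ and $F=(\mu_1-\mu_2)\cD(\bm u_1)$, $\bm u_1\in\bm S_1(K)$.
\end{proof}

\medskip
\begin{lemma}\label{point}
Let \eqref{orth} hold for a compact set $K$, and let $z_*\in\pa K$ be the vertex of a truncated open cone contained in $K$. If $\mu_1|_K$ and $\mu_2|_K$ are continuous at $z_*$, then $\mu_1(z_*)=\mu_2(z_*)$.
\end{lemma}

\begin{proof}
For $y\notin K$ choose a real $\chi_y\in C_c^\infty(\R^3\setminus\{y\})$ equal to $1$ near $K$, and put
\[
\bm\Gamma_y:=\curl\big(\chi_y|x-y|^{-1}\bm e_3\big)\in\bm V,\qquad N_y:=\|\cD(\bm\Gamma_y)\|_{L^2(K)} .
\]
Near $K$ we have $2\dive\cD(\bm\Gamma_y)=\Delta\bm\Gamma_y=0$ and
\[
|\cD(\bm\Gamma_y)|^2=\tfrac92\,|(x-y)\times\bm e_3|^2\,|x-y|^{-8}.
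\]
Let $y\to z_*$. The limit of this expression is not integrable over the cone, so $N_y\to\infty$ by Fatou's lemma. On the other hand, $\cD(\bm\Gamma_y)$ stays bounded on the part of $K$ outside any fixed neighborhood of $z_*$. By continuity at $z_*$, the fields $F_i:=(\mu_i-\mu_i(z_*))\cD(\bm\Gamma_y)$ thus satisfy $\|F_i\|_{L^2(K)}=o(N_y)$.

Let $\bm w_i$ solve \eqref{LM} with $F=F_i$, so that $\|\cD(\bm w_i)\|_{L^2}=o(N_y)$. Since $\int\cD(\bm\Gamma_y):\cD(\bm\psi)\dx=0$ for $\bm\psi\in\bm V(K)$, we have $\bm\Gamma_y-\bm w_i\in\bm S_i(K)$. For these two fields, \eqref{orth} reads
\[
(\mu_1(z_*)-\mu_2(z_*))N_y^2+o(N_y^2)=0,
\]
and the lemma follows.
\end{proof}

\subsection{A weighted estimate and exponentially growing solutions}
For a compactly supported distribution $v$ and an integer $k\ge0$, set
\[
[v]_k:=\sup_{\sigma\in\R^3}e^{-|\sigma|^2}\|e^{\sigma\cdot x}v\|_{H^{-k}} .
\]
If $v$ is supported in a ball $B$, then
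\begin{equation}\label{norms}
[Av]_k\le C_k\|A\|_{W^{k,\infty}}[v]_k,\qquad
\|v\|_{H^{-k}}\le[v]_k\le C_{k,B}\|v\|_{H^{-k}} .
\end{equation}
The last inequality holds because $\|\chi e^{\sigma\cdot x}\|_{W^{k,\infty}}\le Ce^{C|\sigma|}$ for a fixed cutoff $\chi$ equal to $1$ near $\ov B$.

The constant in the next lemma does not depend on the support of $v$. This will allow us to make lower order terms small by a dilation.

\medskip
\begin{lemma}\label{carleman}
There is $C_k$, depending only on $k$, such that
\[
[v]_k+[\nabla_\rho v]_k\le C_k[\Delta_\rho v]_k
\]
for every $\rho\in\C^3$ and every compactly supported distribution $v$.
\end{lemma}

\begin{proof}
Put $g=\Delta_\rho v$, and note that $\wh{\nabla_\rho v}(\zeta)=(\rho-\zeta)\wh v(\zeta)$. Fix $l\in\{1,2,3\}$ and $\zeta=\sigma+\ii\xi$. Factoring a quadratic polynomial in $z\in\C$, we have
\[
\wh g(\zeta+z\bm e_l)=(z-z_1)(z-z_2)\,\wh v(\zeta+z\bm e_l),\qquad z_1+z_2=2(\rho_l-\zeta_l).
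\]
Let $P(z)$ be obtained from $(z-z_1)(z-z_2)$ by replacing $z-z_j$ with $1-\ov{z_j}z$ whenever $|z_j|<1$. This does not change the modulus on $|z|=1$, and
\[
|P(0)|=\max(1,|z_1|)\max(1,|z_2|)\ge\max(1,|\rho_l-\zeta_l|).
\]
The mean value property of the entire function $P(z)\wh v(\zeta+z\bm e_l)e^{-2\sigma_lz}$ gives
\[
\max(1,|\rho_l-\zeta_l|)\,|\wh v(\zeta)|\le\frac1{2\pi}\int_0^{2\pi}|\wh g(\zeta+e^{\ii t}\bm e_l)|\,e^{-2\sigma_l\cos t}\dd t .
\]
Multiply by $e^{-|\sigma|^2}\langle\xi\rangle^{-k}$, and use on the right the inequalities
\[
e^{-|\sigma|^2-2\sigma_l\cos t}\le e^{1-|\sigma+\bm e_l\cos t|^2},\qquad
\langle\xi\rangle^{-k}\le2^k\langle\xi+\bm e_l\sin t\rangle^{-k}.
\]
Now take $L^2$ norms in $\xi$ and then the supremum over $\sigma$. By Minkowski's inequality and \eqref{planch}, both $[v]_k$ and $[(\pa_l+\rho_l)v]_k$ are at most $2^ke\,[g]_k$.
\end{proof}

\medskip
\begin{lemma}\label{solve}
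Let $B$ be a ball and $L=\Delta+\sum_{l=1}^3A_l\pa_l+A_0$, with $4\times4$ matrices $A_1,A_2,A_3\in W^{5,\infty}(\R^3)$ and $A_0\in W^{4,\infty}(\R^3)$. Put $L_\rho=e^{-\rho\cdot x}Le^{\rho\cdot x}$. If $\re\rho\ne0$ and $G\in H^4(B)^4$, then $L_\rho Z=G$ has a solution in $B$ with
\[
|\re\rho|\,\|Z\|_{H^4(B)}\le C\|G\|_{H^4(B)},
\]
where $C$ depends only on $L$ and $B$.
\end{lemma}

\begin{proof}
The formal transpose of $L_\rho$ is
\[
L_\rho^\top=\Delta_{-\rho}-\sum_{l=1}^3A_l^\top(\pa_l-\rho_l)+\Big(A_0-\sum_{l=1}^3\pa_lA_l\Big)^\top .
\]
A dilation by a fixed factor $R\ge1$ replaces $B$, $\rho$, $A_l$ and $A_0$ by $RB$, $\rho/R$, $R^{-1}A_l(\cdot/R)$ and $R^{-2}A_0(\cdot/R)$, and affects only the constant in the assertion. We may therefore assume that the norms of the coefficients are smaller than any given absolute constant. By the first inequality in \eqref{norms}, the lower order terms can then be absorbed in Lemma \ref{carleman}, which gives $[\nabla_{-\rho}\psi]_4\le C[L_\rho^\top\psi]_4$ for $\psi\in C_c^\infty(B)^4$. Since $|\ii\xi-\rho|\ge|\re\rho|$ for real $\xi$, the equivalence of norms in \eqref{norms} yields
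\[
|\re\rho|\,\|\psi\|_{H^{-4}}\le\|\nabla_{-\rho}\psi\|_{H^{-4}}\le C\|L_\rho^\top\psi\|_{H^{-4}} .
\]
Hence $L_\rho^\top\psi\mapsto\int_BG\cdot\psi\dx$ is a well-defined functional on a subspace of $H^{-4}(\R^3)^4$, of norm at most $C|\re\rho|^{-1}\|G\|_{H^4(B)}$. By the Hahn--Banach theorem it is represented by some $Z\in H^4(\R^3)^4$ obeying the same bound, and $L_\rho Z=G$ in $B$.
\end{proof}

\medskip
\begin{lemma}\label{cgo}
Let $B$ be a ball, and let $\gamma>0$ with $\log\gamma\in W^{7,\infty}(\R^3)$. Suppose that $\rho,\omega\in\C^3$ satisfy
\[
\rho\cdot\rho=\rho\cdot\omega=0,\qquad|\rho|\ge1,\qquad|\omega|\le2 .
\]
Then the Stokes equations with viscosity $\mu=\gamma^2$ have a solution in $B$ of the form
\[
\bm u=\gamma^{-1}e^{\rho\cdot x}(\omega+s\rho+\bm r),\qquad p=\gamma e^{\rho\cdot x}q,
\]
where the scalar functions $s,q$ and the field $\bm r$ satisfy
\begin{equation}\label{bound}
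|\rho|\,\|s\|_{H^3(B)}+|\rho|\,\|\bm r\|_{H^3(B)}+\|q\|_{H^2(B)}\le C
\end{equation}
with $C$ depending only on $\gamma$ and $B$.
\end{lemma}

\begin{proof}
Put $\bm\beta=\nabla\log\gamma$ and $Q=\gamma^{-1}(\Delta\gamma)\mathbf I_3+\mu^{-1}\nabla^2\mu$, where $\nabla^2$ is the Hessian. We look for $\bm u=\gamma^{-1}\bm v$ with $\bm v=\bm w+\nabla\phi+\bm\beta\phi$. The product rule gives
\begin{align*}
\gamma\dive\bm u&=\Delta\phi+\dive\bm w-\bm\beta\cdot\bm w+(\dive\bm\beta-|\bm\beta|^2)\phi,\\
\Delta\bm v&=\Delta\bm w+2(\nabla\bm\beta)\nabla\phi+(\Delta\bm\beta)\phi+\gamma^{-1}\nabla(\gamma\Delta\phi),
\end{align*}
and, when $\dive\bm u=0$,
\begin{align*}
2\dive(\mu\cD(\bm u))&=\sum_{l=1}^3\pa_l(\mu\pa_l\bm u)-(\nabla^2\mu)\bm u+\nabla(\nabla\mu\cdot\bm u)\\
&=\gamma(\Delta\bm v-Q\bm v)+\nabla(\nabla\mu\cdot\bm u).
\end{align*}
Consequently $\bm u$ and $p=\frac12(\gamma\Delta\phi+\nabla\mu\cdot\bm u)$ solve the Stokes equations provided that
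\[
\begin{cases}
\Delta\bm w+2(\nabla\bm\beta)\nabla\phi+(\Delta\bm\beta)\phi-Q(\bm w+\nabla\phi+\bm\beta\phi)=0,\\
\Delta\phi+\dive\bm w-\bm\beta\cdot\bm w+(\dive\bm\beta-|\bm\beta|^2)\phi=0 .
\end{cases}
\]
This is a system $L(\bm w,\phi)=0$ with $L$ as in Lemma \ref{solve}. Because $\rho\cdot\rho=\rho\cdot\omega=0$, the function
\[
L_\rho(\omega,0)=-(Q\omega,\ \bm\beta\cdot\omega)
\]
is bounded in $H^4(B)$ independently of $\rho$ and $\omega$. Also $|\re\rho|=|\rho|/\sqrt2$. Lemma \ref{solve} therefore provides a solution $(\bm w,\phi)=e^{\rho\cdot x}(\omega+\bm r_0,s)$ with $|\rho|\,\|(\bm r_0,s)\|_{H^4(B)}\le C$. The corresponding pair $(\bm u,p)$ has the required form, with
\[
\bm r=\bm r_0+\nabla s+\bm\beta s,\qquad
q=\tfrac12\Delta s+\rho\cdot\nabla s+\bm\beta\cdot(\omega+s\rho+\bm r)\gamma^{-1}.
\]
These formulas give \eqref{bound}.
\end{proof}

\section{Proof of Theorem \ref{main}}
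\setcounter{equation}{0}
Assume that $\mathcal C_{\mu_1}=\mathcal C_{\mu_2}$. We establish five claims in turn.

\medskip
{\bf Claim 1.} $\mu_{0,1}=\mu_{0,2}$.

By Lemma \ref{start}, we may apply Lemma \ref{point} to $K=\ov\Omega$ and any $z_*\in\pa\Omega$. This proves the claim. Lemma \ref{runge} now shows that \eqref{orth} holds for $K=\R^3\setminus\cU$, and we keep this $K$ from here on.

\medskip
{\bf Claim 2.} $D_1=D_2$.

Suppose that there is a point $z_*\in\pa\cU\setminus\ov{D_2}$. Then $z_*\in\pa D_1$. Choose an open neighborhood $N$ of $z_*$, disjoint from $\ov{D_2}$, such that $N\setminus\ov{D_1}$ is connected. This set avoids $E$ and meets $\cU$, so it lies in $\cU$. Thus $K\cap N=\ov{D_1}\cap N$, and on this set $\mu_1=a_1$ and $\mu_2=\mu_{0,1}$. Lemma \ref{point} gives $a_1(z_*)=\mu_{0,1}$, contrary to iii).

Hence the nonempty open subset $\cU$ of $\R^3\setminus\ov{D_2}$ has no boundary point in $\R^3\setminus\ov{D_2}$. The latter set is connected, because each of its components meets the connected set $\Omega\setminus\ov{D_2}$. It follows that $K=\ov{D_2}$, and by symmetry $K=\ov{D_1}$. Taking interiors, we obtain $D_1=D_2=:D$. If $D$ is empty the proof is finished, so we assume that it is not.

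\medskip
{\bf Claim 3.} $a_1=a_2$ on $\pa D$.

This is Lemma \ref{point} for $K=\ov D$.

\medskip
Extend $\frac12\log a_i$ from $D$ to a real function in $W^{7,\infty}(\R^3)$, and call its exponential $\gamma_i$. Thus $\gamma_i^2=a_i$ in $D$; the two extensions need not agree outside $D$. Define
\[
h:=\log(\gamma_2/\gamma_1)\ \text{ in }D,\qquad h:=0\ \text{ in }\R^3\setminus D .
\]
By Claim 3, $h$ is a compactly supported Lipschitz function on $\R^3$.

\medskip
{\bf Claim 4.} The inequality \eqref{key} holds with $C$ independent of $\sigma$.

\emph{Step 1: an identity for $\nabla h$.} Fix a ball $B\supset\ov D$ centered at the origin. Let $(\bm u_i,p_i)\in H^3(B)^3\times H^2(B)$ solve the Stokes equations in $B$ with viscosity $\gamma_i^2$. The field $\bm u_i$ is the curl of $\int_0^1\bm u_i(tx)\times tx\dd t\in H^3(B)^3$. Cutting off this potential, we see that $\bm u_i$ agrees near $\ov D$ with an element of $\bm S_i(\ov D)$. Thus \eqref{orth} applies to $\bm u_1$ and $\bm u_2$.

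Test the equation for $\bm u_1$ with $(e^h-1)\bm u_2$, and the equation for $\bm u_2$ with $(e^{-h}-1)\bm u_1$. These are $H^1$ fields supported in $\ov D$. Since $a_1e^h=a_2e^{-h}=\gamma_1\gamma_2$ in $D$, we get
\begin{align*}
\int_D(\gamma_1\gamma_2-a_1)\cD(\bm u_1):\cD(\bm u_2)\dx+\int_D\nabla h\cdot\big(\gamma_1\gamma_2\cD(\bm u_1)\bm u_2-e^hp_1\bm u_2\big)\dx&=0,\\
\int_D(\gamma_1\gamma_2-a_2)\cD(\bm u_1):\cD(\bm u_2)\dx-\int_D\nabla h\cdot\big(\gamma_1\gamma_2\cD(\bm u_2)\bm u_1-e^{-h}p_2\bm u_1\big)\dx&=0.
\end{align*}
The first integrals in the two lines are equal by \eqref{orth}. Moreover, since $\bm u_1$ and $\bm u_2$ are solenoidal, $2\cD(\bm u_1)\bm u_2+2\cD(\bm u_2)\bm u_1=\dive M(\bm u_1,\bm u_2)$, where
\[
M(\bm u_1,\bm u_2):=(\bm u_1\cdot\bm u_2)\mathbf I_3+\bm u_1\otimes\bm u_2+\bm u_2\otimes\bm u_1 .
\]
Subtraction therefore gives
\[
\int_D\nabla h\cdot\big(\gamma_1\gamma_2\dive M(\bm u_1,\bm u_2)-2e^hp_1\bm u_2-2e^{-h}p_2\bm u_1\big)\dx=0 .
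\]
If we write $\bm u_i=\gamma_i^{-1}e^{\rho_i\cdot x}\bm c_i$ and $p_i=\gamma_ie^{\rho_i\cdot x}q_i$ with vectors $\rho_1,\rho_2\in\C^3$, this becomes
\begin{equation}\label{ident}
\int_De^{(\rho_1+\rho_2)\cdot x}\,\nabla h\cdot\big(M(\bm c_1,\bm c_2)(\rho_1+\rho_2)+\bm Y\big)\dx=0,
\end{equation}
where
\[
\bm Y:=\dive M(\bm c_1,\bm c_2)-M(\bm c_1,\bm c_2)\nabla\log(\gamma_1\gamma_2)-2q_1\bm c_2-2q_2\bm c_1 .
\]

\emph{Step 2: choice of the solutions.} Fix any $\zeta\in\C^3$. The subspace $\{\theta\in\C^3:\theta\cdot\zeta=0\}$ has dimension at least two, so it contains some $\theta\ne0$ with $\theta\cdot\theta=0$. After scaling, the real and imaginary parts of $\theta$ are orthonormal. Let $\eta$ be their cross product. Then $\theta\cdot\ov\theta=2$, $\eta\cdot\theta=0$, and for some $\kappa,\lambda\in\C$,
\[
\zeta=\kappa\eta+\lambda\theta,\qquad\zeta\cdot\eta=\kappa,\qquad\zeta\cdot\zeta=\kappa^2 .
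\]
For large $\tau>0$, Lemma \ref{cgo} applies to $(\gamma_i,\rho_i,\omega_i)$ with
\begin{align*}
\rho_1&=(\tau+\lambda)\theta,&\omega_1&=\eta,\\
\rho_2&=-\tau\theta+\kappa\eta+\frac{\kappa^2}{4\tau}\ov\theta,&\omega_2&=\eta+\frac{\kappa}{2\tau}\ov\theta .
\end{align*}
We insert the resulting solutions, for which $\bm c_i=\omega_i+s_i\rho_i+\bm r_i$, in \eqref{ident}.

Let $\tau\to\infty$ with $\zeta$ fixed. Then $\rho_1+\rho_2\to\zeta$, $\omega_i\to\eta$ and $\rho_i/|\rho_i|\to\pm\theta/\sqrt2$. By \eqref{bound}, along a subsequence $\bm c_i$ converges weakly in $H^3(B)$ and $q_i$ converges weakly in $H^2(B)$. Keeping the same letters for the limits, we have
\begin{equation}\label{limit}
\bm c_i=\eta+b_i\theta,\qquad\|b_i\|_{H^3(B)}+\|q_i\|_{H^2(B)}\le C
\end{equation}
for some scalar functions $b_i$. Here $C$ comes from \eqref{bound}, so it is \emph{independent of $\zeta$}, as are all constants below. By Rellich's theorem the convergence is strong in $H^2(B)$ and $H^1(B)$, respectively. Hence \eqref{ident} holds for the limits, with $\zeta$ in place of $\rho_1+\rho_2$. By \eqref{limit}, the limiting field $\bm Y$ satisfies $\|\bm Y\|_{H^2(B)}\le C$.

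\emph{Step 3: the leading term.} Put $b=b_1+b_2$. From \eqref{limit} we have $\bm c_1\cdot\bm c_2=1$ and $\bm c_i\cdot\zeta=\kappa$, so
\[
M(\bm c_1,\bm c_2)\zeta=(\zeta+2\kappa\eta)+\kappa b\,\theta .
\]
Since $\wh{\nabla h}(\zeta)=-\zeta\wh h(\zeta)$, the term in parentheses contributes $-3\kappa^2\wh h(\zeta)=-3\wh{\Delta h}(\zeta)$ to \eqref{ident}.

In the remaining term, the unbounded factor $\kappa$ can be removed. For $\Phi=be^{\zeta\cdot x}$, the integrals $\int_D\pa_\eta\Phi\,\pa_\theta h\dx$ and $\int_D\pa_\theta\Phi\,\pa_\eta h\dx$ both equal $-\int_Dh\,\pa_\eta\pa_\theta\Phi\dx$. As $\zeta\cdot\eta=\kappa$ and $\zeta\cdot\theta=0$, this says that
\[
\int_De^{\zeta\cdot x}\kappa b\,\pa_\theta h\dx=\int_De^{\zeta\cdot x}\,\nabla h\cdot\big((\pa_\theta b)\eta-(\pa_\eta b)\theta\big)\dx .
\]
Fix $\chi\in C_c^\infty(B)$ equal to $1$ on $\ov D$, and put $\bm X_\zeta=\frac13\chi\big(\bm Y+(\pa_\theta b)\eta-(\pa_\eta b)\theta\big)$. We have shown that, for every $\zeta\in\C^3$,
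\begin{equation}\label{symbol}
\wh{\Delta h}(\zeta)=\int e^{\zeta\cdot x}\,\bm X_\zeta\cdot\nabla h\dx,\qquad\|\bm X_\zeta\|_{H^2(\R^3)}\le C .
\end{equation}

\emph{Step 4: integration over the frequencies.} Fourier inversion for $\bm X_\zeta$ turns \eqref{symbol} into
\[
\wh{\Delta h}(\zeta)=(2\pi)^{-3}\int\wh{\bm X_\zeta}(-\ii\xi')\cdot\wh{\nabla h}(\zeta+\ii\xi')\dd\xi' .
\]
By the Cauchy--Schwarz inequality and the bound on $\bm X_\zeta$,
\[
|\wh{\Delta h}(\sigma+\ii\xi)|^2\le C\int\langle\xi'\rangle^{-4}\,|\wh{\nabla h}(\sigma+\ii\xi+\ii\xi')|^2\dd\xi'\qquad\text{for all }\sigma,\xi\in\R^3 .
\]
The field $\bm X_\zeta$ no longer appears, so we need no information on how it varies with $\zeta$. Integrate in $\xi$. Since $\langle\xi'\rangle^{-4}$ is integrable on $\R^3$, formula \eqref{planch} gives \eqref{key}.

\medskip
{\bf Claim 5.} $a_1=a_2$ in $D$.

For $R\ge1$ let $h_R(x)=h(x/R)$. The inequality \eqref{key}, with $R\sigma$ in place of $\sigma$, becomes
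\[
\|e^{\sigma\cdot x}\Delta h_R\|_{L^2}\le CR^{-1}\|e^{\sigma\cdot x}\nabla h_R\|_{L^2}\qquad\text{for all }\sigma\in\R^3 .
\]
Lemma \ref{carleman} with $k=0$ and $\rho=0$ now gives
\[
[\nabla h_R]_0\le C_0[\Delta h_R]_0\le C_0CR^{-1}[\nabla h_R]_0,
\]
and $[\nabla h_R]_0$ is finite by \eqref{norms}. Choosing $R>C_0C$, we find $\nabla h=0$. Since $h$ has compact support, $h=0$, which proves the claim.

Claims 1, 2, 3 and 5 together show that $\mu_1=\mu_2$ in $\Omega$. This proves Theorem \ref{main}.

\medskip
\noindent{\bf Correction to the last display in the proof of Lemma \ref{cgo}.} Since $\nabla\mu=2\gamma^2\bm\beta$, the final factor $\gamma^{-1}$ in the formula for $q$ should be deleted, so that
\[
q=\tfrac12\Delta s+\rho\cdot\nabla s+\bm\beta\cdot(\omega+s\rho+\bm r).
\]
The formula is used only to obtain \eqref{bound}, which is unaffected.

\end{document}
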